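\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }%
  {\hfill\rule{5pt}{5pt}\par\medbreak}

\title{Knight walks are not D-finite: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousquet-M\'elou and Petkov\v sek proved that the quadrant walks from $(1,1)$
with steps $(2,-1)$ and $(-1,2)$ have a non-D-finite generating function. We
give a short proof that requires no study of singularities. We first show that
a D-finite function which changes sign under a substitution
$s\mapsto s^2+O(s^3)$ must vanish. Then we build such a function from the
generating function of the walks, and check that its value at $1$ is positive.
\end{abstract}

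\section{Introduction}

A recurring question in the enumeration of lattice walks is whether a given
generating function is D-finite. For walks in a quadrant, the question has
been answered for all sets of small
steps~\cite{BMM,KR,MR}, and for many sets of larger ones~\cite{BBM}. The
negative answer that preceded this work is due to Bousquet-M\'elou and
Petkov\v sek~\cite{BP}. It concerns the {\em knight walks}, which start from
$(1,1)$ and have steps $(2,-1)$ and $(-1,2)$. An equivalent model had been
studied by Gessel~\cite{Gessel}.

The proof in~\cite{BP} exhibits infinitely many singularities of a series $G$
that counts knight walks ending on an axis. It expands the three roots of
$x^3+y^3=xy$, determines which root is singular at which point, and shows by a
numerical estimate that $G$ is singular at its radius of convergence. This
singularity is then propagated through the complex plane, using all three
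roots. We know of no later proof. The one given here starts from the same
functional equation, but needs none of these steps. It follows $G$ along the
real loop of the curve $x^3+y^3=xy$, and compares the two directions in which
this loop can be traversed.

In Section~\ref{sec:criterion} we show that a non-zero solution of
$D(T(s))=-D(s)$, with $T(s)=s^2+O(s^3)$, is never D-finite. The tool is
B\"ottcher's classical change of variable~\cite[Section~9]{Milnor}. This tool
also underlies the work of Di Vizio, Fernandes and Mishna~\cite{DFM} on power
series solutions of iterative equations. Their theorems assume that the
substitution is rational, which ours is not.

In Section~\ref{sec:knight} we construct such a solution $D$ for the knight
walks. Several ingredients have a history. The kernel equation and its solution
by an alternating series are in~\cite{BP,Gessel}. Continuing a generating
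function along a rational parametrization of the kernel curve is the method
used for small steps in~\cite{DHRS}. Subtracting two solutions of one equation
to uncover an oscillation is the way Hardy~\cite{Hardy} treated the series
$\sum(-1)^nx^{2^n}$. Finally, $D$ can be written as a two-sided alternating sum,
of the kind produced by the compensation approach~\cite{AWZ}; Hoang, Raschel and
Tarrago~\cite{HRT} use such sums to construct harmonic functions of related
walks. What appears to be new is the use of this sum as an obstruction to
D-finiteness.

Section~\ref{sec:variations}, which is not needed for the main theorem, applies
the same proof to other starting points and to the second example
of~\cite{BP}.

\bigskip
We end this introduction with some conventions. A power series, or an analytic
function on a real interval, is {\em D-finite\/} (or {\em holonomic\/}) if it
satisfies a non-trivial linear differential equation with polynomial
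coefficients. Equivalently, its derivatives span a finite-dimensional space over
the field of rational functions. Hence rational functions are D-finite, and
D-finiteness is preserved by sums, by multiplication by a rational function,
and by a rational change of variable~\cite{Stanley}. By the identity theorem, an
analytic function on an interval is D-finite as soon as its restriction to some
subinterval is. The $n$th iterate of a map $T$ is denoted by $T_n$, with
$T_0(s)=s$.

\section{A criterion for non-holonomy}\label{sec:criterion}

In this section, $T(s)=s^2+O(s^3)$ is a convergent power series with real
coefficients.

\begin{Proposition}\label{prop:criterion}
Let $D$ be a D-finite function on an interval $(0,\varepsilon)$. If
$D(T(s))=-D(s)$ for all small $s>0$, then $D(s)=0$ for all small $s>0$.
\end{Proposition}

We need B\"ottcher's theorem, whose standard proof we recall.

\begin{Lemma}\label{lem:bottcher}
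There is a convergent real power series $\psi(z)=z+O(z^2)$ such that
$T(\psi(z))=\psi(z^2)$.
\end{Lemma}
\begin{proof}
Write $T(s)=s^2e^{h(s)}$ with $h(0)=0$. On a small disk around $0$, which $T$
maps into itself and on which $h$ is bounded, the function
$$
\phi(s)=s\exp\Big(\sum_{n\ge0}2^{-n-1}h(T_n(s))\Big)
$$
is holomorphic and satisfies $\phi(T(s))=\phi(s)^2$. Take for $\psi$ its
compositional inverse.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Set $s=\psi(z)$, $z=e^w$ and $E(w)=D(s)$, for $w$ in a half-line
$(-\infty,w_0)$ with $w_0$ large and negative. The hypothesis becomes
$E(2w)=-E(w)$. Iterating and differentiating gives
\begin{equation}\label{scaling}
E^{(k)}(2^nw)=(-1)^n\,2^{-nk}E^{(k)}(w)\qquad(k,n\ge0).
\end{equation}
Since $d/ds=(z\psi'(z))^{-1}\,d/dw$, the differential equation of $D$ becomes a
non-trivial equation
\begin{equation}\label{ode}
\sum_{k=0}^d a_k(e^w)\,E^{(k)}(w)=0,
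\end{equation}
with coefficients $a_k(z)$ meromorphic at $z=0$. After multiplying by a power of
$z$, we may assume that they are holomorphic at $0$ and do not all vanish there.
Let $m$ be the least index such that $a_m(0)\ne0$. Evaluate~\eqref{ode} at
$2^nw$, use~\eqref{scaling}, and multiply by $(-2^m)^n$:
$$
\sum_{k=0}^d 2^{n(m-k)}\,a_k(e^{2^nw})\,E^{(k)}(w)=0 .
$$
Fix $w$ and let $n\to\infty$. The terms with $k>m$ tend to $0$. So do those with
$k<m$, because for them $a_k(e^{2^nw})=O(e^{2^nw})$ and $w<0$. We are left with
$E^{(m)}(w)=0$. Thus $E$ is a polynomial, and comparing coefficients in
$E(2w)=-E(w)$ gives $E=0$.
\end{proof}

\section{The knight walk is not D-finite}\label{sec:knight}

\subsection{The main result}

A {\em knight walk\/} is a walk from $(1,1)$, with steps in
$\{(2,-1),(-1,2)\}$, all of whose vertices have non-negative coordinates. Its
{\em length\/} is its number of steps. We shall prove Theorem~3 of~\cite{BP}.

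\begin{Theorem}\label{thm:main}
Neither the length generating function of all knight walks, nor that of the
knight walks ending on the $x$-axis, is D-finite.
\end{Theorem}

Let $Q_{i,j}$ count the knight walks that end at $(i,j)$, and let
$Q(x,y)=\sum Q_{i,j}x^iy^j$. These walks have length $i+j-2$. Hence $Q$
converges for $|x|,|y|<1/2$, and the two series of the theorem are
$t^{-2}Q(t,t)$ and $t^{-2}Q(t,0)$. Classifying walks by their last step gives
$$
Q(x,y)=xy+\frac{x^2}{y}\big(Q(x,y)-Q(x,0)\big)
        +\frac{y^2}{x}\big(Q(x,y)-Q(0,y)\big).
$$
Put $G(x)=x^3Q(x,0)$. As $Q$ is symmetric, this reads
\begin{equation}\label{kernel}
(xy-x^3-y^3)\,Q(x,y)=x^2y^2-G(x)-G(y).
\end{equation}
In particular $t^2(1-2t)Q(t,t)=t^4-2G(t)$. So if either series of the theorem
is D-finite, then so is $G$.

\subsection{The kernel method on the loop of $x^3+y^3=xy$}

The left-hand side of~\eqref{kernel} vanishes on the folium of Descartes,
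whose loop is parametrized by
$$
X(s)=\frac{s}{1+s^3},\qquad Y(s)=sX(s)=X(1/s),\qquad s>0.
$$
Along this loop the term $x^2y^2$ becomes
$$
r(s)=X(s)^2Y(s)^2=\frac1{(s^3+2+s^{-3})^2}.
$$
Note that $r(1/s)=r(s)$, and that $r$ is increasing on $(0,1]$. For $s>0$, let
$T=T(s)$ be the unique positive solution of
\begin{equation}\label{T-def}
\frac sT=\frac1s+T,\qquad\hbox{namely}\qquad
T(s)=\frac{2s^2}{1+\sqrt{1+4s^3}} .
\end{equation}
This function is analytic on $(0,\infty)$, and near $0$ it has the form
required in Section~\ref{sec:criterion}.

\begin{Lemma}\label{lem:T}
For all $s>0$, we have $X(T(s))=Y(s)$ and $T(1/T(s))=1/s$, and the sequence
$T_n(s)$ decreases to $0$.
\end{Lemma}
\begin{proof}
The first identity follows from
$$
\frac1{X(T)}-\frac1{Y(s)}=T^2+\frac1T-\frac1{s^2}-s
=\Big(T-\frac1s\Big)\Big(T+\frac1s-\frac sT\Big)=0.
$$
The second holds because the equation $s/T=1/s+T$ is unchanged by
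$(s,T)\mapsto(1/T,1/s)$. Finally $T(s)<s$, since otherwise
$1\ge s/T\ge 1/s+s\ge2$. So $T_n(s)$ decreases, and its limit is $0$ because $T$
has no positive fixed point.
\end{proof}

\begin{Lemma}\label{lem:F}
The series $F(s)=\sum_{n\ge0}(-1)^nr(T_n(s))$ defines an analytic function on
$(0,\infty)$. This function equals $G(X(s))$ for $s<1/2$, and satisfies
\begin{equation}\label{F-eq}
F(s)+F(T(s))=r(s)\qquad\hbox{for all }s>0.
\end{equation}
\end{Lemma}
\begin{proof}
For $0<s<1/2$ we may substitute $(X(s),Y(s))$ in~\eqref{kernel}. By
Lemma~\ref{lem:T}, this gives $G(X(s))+G(X(T(s)))=r(s)$. Iterating, and using
$G(0)=0$, we find that the series converges to $G(X(s))$. Now every positive
number has a neighbourhood that some $T_N$ maps into $(0,1/2)$. There the series
converges to the analytic function
$$
\sum_{n<N}(-1)^nr(T_n(s))+(-1)^NG(X(T_N(s))).
$$
Equation~\eqref{F-eq} is immediate from the series.
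\end{proof}

\subsection{The series $G$ is not D-finite}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $s>0$, define
$$
D(s)=F(s)+F(1/s)-r(s).
$$
By Lemma~\ref{lem:T}, Equation~\eqref{F-eq} at the point $1/T(s)$ reads
$F(1/T(s))+F(1/s)=r(T(s))$. Adding this to~\eqref{F-eq} gives
$$
D(T(s))=-D(s).
$$
Suppose that $G$ is D-finite. Then $F$ is D-finite on $(0,1/2)$, hence on
$(0,\infty)$, and therefore $D$ is D-finite. By
Proposition~\ref{prop:criterion}, $D$ vanishes near $0$. Since
$D(1)=(-1)^nD(T_n(1))$ and $T_n(1)\to0$, we obtain $D(1)=0$.

Let us now estimate $D(1)$ directly. Put $\tau=T(1)=(\sqrt5-1)/2$. Then
$X(\tau)=Y(1)=1/2$ and $Y(\tau)=\tau/2$, so that $r(\tau)=\tau^2/16$. The series
$F(\tau)$ is alternating with strictly decreasing terms, whence
$F(\tau)<r(\tau)$. Using~\eqref{F-eq} at $s=1$, we get
\begin{equation}\label{positive}
D(1)=r(1)-2F(\tau)>r(1)-2r(\tau)=\frac{1-2\tau^2}{16}=\frac{\sqrt5-2}{16}>0.
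\end{equation}
This contradiction proves the theorem.
\end{proof}

\noindent{\bf Remarks}\\
1. By Lemma~\ref{lem:T}, the map $T$ is invertible and $T_{-n}(s)=1/T_n(1/s)$.
Hence $D(s)=\sum_{n\in\mathbb Z}(-1)^nr(T_n(s))$. This is the two-sided sum
mentioned in the introduction.\\
2. The longer argument of~\cite{BP} also yields the fact that $G$ has infinitely
many singularities. That is not part of Theorem~\ref{thm:main}, and our proof
says nothing about it.

\section{Other starting points, and a linear recurrence}\label{sec:variations}

The proof used very little about the term $x^2y^2$ in~\eqref{kernel}.

\begin{Proposition}\label{prop:general}
Let $R(x,y)\neq0$ be a symmetric rational power series with non-negative
coefficients and no constant term, convergent for $|x|,|y|<1$. Assume that
\begin{equation}\label{condition}
R(1/2,1/2)\ge2R(1/2,\tau/2).
\end{equation}
If a convergent power series $G$ satisfies $G(x)+G(y)=R(x,y)$ on the curve
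$x^3+y^3=xy$ near the origin, then $G$ is not D-finite.
\end{Proposition}
\begin{proof}
Put $r(s)=R(X(s),Y(s))$. This function is rational, invariant under
$s\mapsto1/s$, and analytic on $(0,\infty)$ because $X,Y<1$. Moreover $G(0)=0$.
Thus Lemma~\ref{lem:F} holds, with $1/2$ replaced by a small positive number,
and D-finiteness of $G$ forces $D(1)=0$ as before. For $s<1$, we have
$X(T(s))=sX(s)<X(s)$, and hence $Y(T(s))<Y(s)$. So the terms $r(T_n(\tau))$
still decrease strictly. As in~\eqref{positive}, we get
$D(1)>r(1)-2r(\tau)$, and the right-hand side is non-negative
by~\eqref{condition}.
\end{proof}

Let us first start the walks from a point $(a,b)\ne(0,0)$ of the quadrant. Their
series $Q$ satisfies
$$
(xy-x^3-y^3)Q(x,y)=x^{a+1}y^{b+1}-x^3Q(x,0)-y^3Q(0,y).
$$
Adding the same equation with $x$ and $y$ exchanged, we see that
$G(x)=x^3(Q(x,0)+Q(0,x))$ satisfies the equation of
Proposition~\ref{prop:general} with $R=x^{a+1}y^{b+1}+x^{b+1}y^{a+1}$.
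Condition~\eqref{condition} reads $\tau^{a+1}+\tau^{b+1}\le1$, and holds because
$\tau+\tau^2=1$. Since $t^2(1-2t)Q(t,t)=t^{a+b+2}-G(t)$, the length generating
function $t^{-a-b}Q(t,t)$ is not D-finite.

Next, for $i,j\ge0$, let $a_{i,j}=a_{i+1,j-2}+a_{i-2,j+1}$ if $i,j\ge2$, and
$a_{i,j}=1$ otherwise. This is the example of~\cite[Section~4]{BP}. By
induction $a_{i,j}\le2^{i+j}$, so
$A(x,y)=\sum_{i,j\ge2}a_{i,j}x^{i-2}y^{j-2}$ converges near the origin. With
$G(x)=x^3A(x,0)$, the recurrence gives
$$
(xy-x^3-y^3)A(x,y)=R(x,y)-G(x)-G(y),\qquad
R(x,y)=xy\Big(\frac{1+y}{1-x}+\frac{1+x}{1-y}\Big).
$$
Condition~\eqref{condition} reads
$\frac32\ge\frac\tau2\big(2+\tau+\frac3{2-\tau}\big)$. As $\tau<0.62$, the
right-hand side is less than $1.49$. We recover the result of~\cite{BP} that
$A(x,0)$ is not D-finite.

\begin{thebibliography}{99}

\bibitem{AWZ} I.~J.~B.~F. Adan, J.~Wessels and W.~H.~M. Zijm,
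A compensation approach for two-dimensional Markov processes,
{\em Adv. Appl. Probab.} 25 (1993) 783--817.

\bibitem{BBM} A.~Bostan, M.~Bousquet-M\'elou and S.~Melczer,
Counting walks with large steps in an orthant,
{\em J. Eur. Math. Soc.} 23 (2021) 2221--2297.

\bibitem{BMM} M.~Bousquet-M\'elou and M.~Mishna,
Walks with small steps in the quarter plane,
{\em Contemp. Math.} 520 (2010) 1--39.

\bibitem{BP} M.~Bousquet-M\'elou and M.~Petkov\v sek,
Walks confined in a quadrant are not always D-finite,
{\em Theoret. Comput. Sci.} 307 (2003) 257--276; arXiv:math/0211432.

\bibitem{DFM} L.~Di Vizio, G.~Fernandes and M.~Mishna,
Inhomogeneous order 1 iterative functional equations with applications to
combinatorics, arXiv:2309.07680.

\bibitem{DHRS} T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F. Singer,
Walks in the quarter plane: genus zero case,
{\em J. Combin. Theory Ser. A} 174 (2020) 105251.

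\bibitem{Gessel} I.~M. Gessel,
A probabilistic method for lattice path enumeration,
{\em J. Statist. Plann. Inference} 14 (1986) 49--58.

\bibitem{Hardy} G.~H. Hardy,
On certain oscillating series,
{\em Quart. J. Math.} 38 (1907) 269--288.

\bibitem{HRT} V.~H. Hoang, K.~Raschel and P.~Tarrago,
Harmonic functions for singular quadrant walks, arXiv:2208.00477.

\bibitem{KR} I.~Kurkova and K.~Raschel,
On the functions counting walks with small steps in the quarter plane,
{\em Publ. Math. Inst. Hautes \'Etudes Sci.} 116 (2012) 69--114.

\bibitem{Milnor} J.~Milnor,
{\em Dynamics in One Complex Variable}, third edition,
Princeton University Press, 2006.

\bibitem{MR} M.~Mishna and A.~Rechnitzer,
Two non-holonomic lattice walks in the quarter plane,
{\em Theoret. Comput. Sci.} 410 (2009) 3616--3630.

\bibitem{Stanley} R.~P. Stanley,
Differentiably finite power series,
{\em European J. Combin.} 1 (1980) 175--188.

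\end{thebibliography}

\end{document}
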